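\documentclass[11pt]{amsart}
\usepackage{mathtools,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\edge}{\boldsymbol{\eta}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Flags as Envelopes of Rigid Motions}
\author{Claude}
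\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we give short proofs of the two principal results of Bauer,
M\o ller-Andersen and Preston on isometric immersions of a square fastened to a
pole: the global characterization by two functions of one variable, and the
geodesic equation of the kinetic energy. We write a flag as the critical value of
a one-parameter family of rigid placements of the square, so that its first
derivatives, in space and in time, are those of a rigid body. The derivatives in
space give the characterization. The derivative in time shows that a path is a
geodesic exactly when a certain torque is normal to the flag, and the equations of
motion are obtained by taking components.
\end{abstract}
\maketitle

\section{Introduction}

In this article we revisit the model of a waving flag due to Bauer,
M\o ller-Andersen and Preston~\cite{BMP}. The cloth is an isometric $C^2$ immersion
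of the square $Q=[0,1]^2$ with one edge clamped, and it moves along geodesics of
the kinetic energy, like an ideal fluid in Arnold's theory~\cite{Arn}. The main
structure theorem \cite[Theorem~9]{BMP} describes regular upturned flags globally
by the curvature $\kappa$ of the bottom edge and the inclination $\alpha$ of the
rulings. The second principal result \cite[Theorem~29]{BMP} is the geodesic
equation in these variables. We prove both from the definitions, as
Theorems~\ref{thm:main} and~\ref{thm:geo}.

\subsection{Developable surfaces and rods}
Developables have long been studied as envelopes of planes~\cite{Str}. Chen,
Fosdick and Fried~\cite{CFF} represent isometric deformations through a
one-parameter family of rotations, and Seguin and Fried~\cite{SF} construct them
from framed boundary curves. The structure of $C^2$ developables is classical; see
Hartman--Nirenberg~\cite{HN}. Our Lemma~\ref{lem:straight} reproves the part we
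need, using the partial Legendre transform that underlies Ushakov's
formula~\cite{Ush} and the fact, used by Massey~\cite{Mas}, that the reciprocal of
the curvature is affine along a ruling.

On the mechanical side, Starostin--van der Heijden~\cite{SH} and
Dias--Audoly~\cite{DA} wrote the equilibrium equations of a ribbon as the force and
moment balance of a rod. Closest to our second part is the work of Wen, Mao, Duan
and Feng~\cite{WMDF}. They observe that the velocity is rigid on each ruling, and
they obtain dynamic balance laws by passing to an effective rod. For zero bending
stiffness their internal moment is normal to the surface, which is the law that we
prove in Proposition~\ref{prop:torque}.

\subsection{Contributions of the article}
The contribution is a shorter route to known results. Let $\Phi(x;\cdot)$ be the
rigid placement of the square that is tangent to the flag at the point $x$ of the
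bottom edge, and let $\bn$ be the normal there. Both proofs rest on the identity
\[
\partial_x\Phi(x;u,v)=\big(u-x-v\alpha(x)\big)\kappa(x)\,\bn(x).
\]
The right side vanishes on the ruling through $x$, so the flag can be
differentiated as if the rulings did not move.

For the characterization, this makes the isometry property immediate. Neither the
Burgers equation nor the nonlinear system for the spherical angles in~\cite{BMP} is
needed. From that paper we keep the idea of counting transversal zeros in
Lemma~\ref{lem:rulings}. We also prove uniqueness without assuming that the flag is
ruled, and we determine exactly when it holds.

For the dynamics, the same identity shows that a variation is a superposition of
rigid rotations of the parts of the flag beyond each ruling. This replaces the
computation of the tangent space in spherical angles. The first variation of the
action is then one application of Fubini's theorem, with no division by $\kappa$
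and no boundary terms in space. The derivation in~\cite{BMP} is formal; ours holds
for $\kappa\in C^0$ and $\alpha\in C^1$ and gives a converse.
Remarks~\ref{rem:sharp} and~\ref{rem:compare} record the small corrections that the
original statements require.

\subsection{Questions not treated here}
We do not discuss the Nash--Moser submanifold result of~\cite{BMP}. Nor do we prove
existence of geodesics, which that paper leaves open.

\section{The space of flags}

In this section we define regular upturned flags and prove the characterization.
We write $\hat\imath,\hat\jmath,\hat k$ for the standard basis of $\R^3$.

\begin{definition}\label{def:flag}
A function $\alpha\in C^1([0,1])$ is \emph{admissible} if
\begin{equation}\label{admissible}
\alpha(0)=0,\qquad \alpha(1)>0,\qquad
\max\{1-x,\alpha(x)\}+(1-x)\alpha'(x)>0\quad\text{on }[0,1].
\end{equation}
A \emph{regular upturned flag} is a map $\br\in C^2(Q,\R^3)$ such that
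$\br_u,\br_v$ are orthonormal and
\[
\br(0,v)=v\hat\jmath,\qquad \br_u(0,v)=\hat\imath,\qquad
\br_{uv}(x,0)=-\alpha(x)\,\br_{uu}(x,0)
\]
for some admissible $\alpha$. With $\bN=\br_u\times\br_v$ and
$\kappa(x)=(\br_{uu}\cdot\bN)(x,0)$, we say that $\br$ has \emph{data}
$(\kappa,\alpha)$.
\end{definition}

Differentiating the orthonormality relations shows that $\br_{uu}$, $\br_{uv}$ and
$\br_{vv}$ are multiples of $\bN$. A point where all three vanish is called
\emph{flat}. It is a standing assumption in~\cite{BMP} that there is no open set of
flat points.

\subsection{The characterization}
For admissible $\alpha$ put
\[
\gamma(x)=\frac{1-x}{\max\{1-x,\alpha(x)\}},\qquad \lambda=1+\alpha'\gamma,\qquad
L_x=\{(x+y\alpha(x),y):0\le y\le\gamma(x)\}.
\]
The last condition in \eqref{admissible} says that $\lambda>0$. Since
$1+y\alpha'(x)$ is affine in $y$, it is positive for $0\le y\le\gamma(x)$.

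\begin{lemma}\label{lem:rulings}
For $(u,v)\in Q$ the equation $x+v\alpha(x)=u$ has exactly one solution
$x(u,v)\in[0,1]$. This function is $C^1$, and its level sets are the rulings $L_x$.
\end{lemma}

\begin{proof}
The function $F(x)=x+v\alpha(x)-u$ has $F(0)\le0\le F(1)$. At any zero we have
$v\alpha(x)\le1-x$, hence $v\le\gamma(x)$, hence $F'(x)>0$. So there is exactly one
zero, and $(u,v)\in L_x$. The solution is continuous because its graph is compact,
and then $C^1$ by the implicit function theorem. Finally $L_x\subset Q$: its points
satisfy $u\le1$ and $0\le v\le1$, and for $x>0$ it cannot reach the edge $u=0$,
where the solution is $0$.
\end{proof}

Let $x^*=x(1,1)\in(0,1)$ label the ruling through the upper right corner. The
Frenet--Serret system with signed curvature $\kappa$ and torsion $-\alpha\kappa$ is
\begin{equation}\label{frenet}
\begin{gathered}
\edge'=\bt,\qquad \bt'=\kappa\bn,\qquad \bn'=-\kappa(\bt+\alpha\bb),\qquad
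\bb'=\alpha\kappa\bn,\\
(\edge,\bt,\bn,\bb)(0)=(0,\hat\imath,\hat k,-\hat\jmath).
\end{gathered}
\end{equation}
It is linear, so for continuous $\kappa$ it has a unique $C^1$ solution on $[0,1]$.
The equations for $(\bt,\bn,\bb)$ have a skew coefficient matrix, so this frame
stays orthonormal and positively oriented.

\begin{theorem}[Characterization of regular upturned flags]\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] If $\br$ is a regular upturned flag with data $(\kappa,\alpha)$, then
$(\edge,\bt,\bn,\bb)=(\br,\br_u,\bN,-\br_v)|_{v=0}$ solves \eqref{frenet}. Thus the
bottom edge has unit speed, curvature $\kappa$ and torsion $-\alpha\kappa$.
\item[(b)] For every continuous $\kappa$ and admissible $\alpha$, the solution of
\eqref{frenet} defines a regular upturned flag with data $(\kappa,\alpha)$ by
\begin{equation}\label{formula}
\br(u,v)=\edge(x)-v\bD(x),\qquad \bD=\bb-\alpha\bt,\qquad x=x(u,v).
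\end{equation}
\item[(c)] A regular upturned flag with data $(\kappa,\alpha)$ equals
\eqref{formula} if it has no open set of flat points, and more generally if
$x^*\in\supp\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (a) and (b)]
(a) Along the bottom edge, $\bt'=\br_{uu}=\kappa\bn$ and
$\bb'=-\br_{uv}=\alpha\kappa\bn$. Orthonormality gives $\bn'$, and the conditions at
the pole give the initial values.

(b) Consider the affine isometries
\begin{equation}\label{Phi}
\Phi(x;u,v)=\edge(x)+(u-x)\bt(x)-v\bb(x),\qquad\text{for which}\qquad
\Phi_x=(u-x-v\alpha)\kappa\bn.
\end{equation}
At $x=x(u,v)$ we have $\Phi=\br$ and $\Phi_x=0$. Therefore
\[
\br_u=\Phi_u=\bt(x),\qquad \br_v=\Phi_v=-\bb(x).
\]
These fields are orthonormal and $C^1$, so $\br$ is a $C^2$ isometric immersion. On
$u=0$ we have $x=0$, which gives the conditions at the pole. On $v=0$ we have $x=u$,
so $\bN=\bn$, $\br_{uu}=\kappa\bn$ and $\br_{uv}=-\alpha\kappa\bn$.
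\end{proof}

\subsection{Uniqueness}
For (c) one must know that an arbitrary flag is ruled. This classical fact is taken
as an assumption in~\cite{BMP}. We include a proof to keep the article
self-contained.

\begin{lemma}\label{lem:straight}
Let $\br$ be a regular upturned flag with data $(\kappa,\alpha)$. If $0<x<1$ and
$\kappa(x)\ne0$, then $d\br$ is constant on $L_x$.
\end{lemma}

\begin{proof}
The formula $\oint f\,dh=\iint df\wedge dh$ on rectangles holds for $C^1$ functions,
by smooth approximation. Applied to $\br_u\cdot d\br_v=0$, it gives the Gauss
equation $\br_{uu}\cdot\br_{vv}=|\br_{uv}|^2$. Hence, wherever
$e=\br_{uu}\cdot\bN\neq0$, the kernel of $d\br_u$ is a line on which $d\br_v$ also
vanishes.

Let $P$ be such a point, with $0<u<1$ and $v<1$. Put $h=\br\cdot\bN(P)$ and $s=h_u$.
Since $s_u(P)=e(P)\ne0$, the pair $(s,v)$ is a $C^1$ coordinate system near $P$, and
we work in a coordinate rectangle. There $\ker ds=\ker d\br_u$, so $\br_u$ and
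$\br_v$ depend on $s$ alone. From
\[
d(us-h)=u\,ds-\big(\br_v\cdot\bN(P)\big)\,dv
\]
we see that $us-h$ is affine in $v$ for each fixed $s$. The same is then true of its
$s$-derivatives $u$ and $\partial u/\partial s$. Thus the level curve of $s$ through
$P$ is a straight segment in the direction $\ker d\br_u(P)$. On it $d\br$ is
constant, and $1/e=\partial u/\partial s$ is affine.

At $P=(x,0)$ this segment has direction $(\alpha(x),1)$, so it starts along $L_x$.
Let $[0,y)$ be the largest range of heights on $L_x$ over which $d\br$ is constant
and $e\ne0$. On this range $L_x$ is tangent to $\ker d\br_u$, so $1/e$ is locally
affine, hence affine and bounded. By continuity, at height $y$ we still have
$e\ne0$, and $L_x$ is still tangent to the kernel. If $y<\gamma(x)$, the previous
paragraph applies at that point and contradicts maximality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
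We must show that $\br=\Phi(x;\cdot)$ on each $L_x$. This holds for
$x\in\supp\kappa$ by (a), Lemma~\ref{lem:straight} and continuity. It also holds on
the pole $L_0$ and on $L_1=\{(1,0)\}$.

Let $(a,b)$ be a component of $(0,1)\setminus\supp\kappa$. By \eqref{Phi}, the map
$A=\Phi(x;\cdot)$ is the same for all $x\in[a,b]$. For $P\in L_a$ and $P'\in L_b$,
the curve $\br|_{[P,P']}$ has length $|P-P'|=|\br(P)-\br(P')|$, so it is straight.
Hence $\br=A$ on the convex hull of $L_a\cup L_b$. This hull has interior points, so
a flag without an open set of flat points has no such component.

In general, the union of the $L_x$ with $a\le x\le b$ is the polygon cut from $Q$ by
the lines $u=a+v\alpha(a)$ and $u=b+v\alpha(b)$. It equals the above hull unless a
corner of $Q$ lies strictly between these lines. The only corner outside
$L_0\cup L_1$ is $(1,1)$, so this exception requires $a<x^*<b$.
\end{proof}

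\begin{remark}\label{rem:sharp}
The theorem cannot be strengthened in either of the following ways. First, if
$x^*\notin\supp\kappa$, then \eqref{formula} is affine near $(1,1)$. Curling a small
corner along the lines $u+v=\text{const}$ gives another flag with the same data, so
uniqueness fails. Second, the word ``embedding'' in \cite[Definition~7]{BMP} must be
read as ``immersion'', which is what is proved there. Indeed, for $\kappa=4\pi$ and
$\alpha=\max\{x-\frac12,0\}^2$ we have $\edge(\frac12)=\edge(0)$.
\end{remark}

\subsection{The manifold structure}
As in~\cite{BMP}, we use $(\kappa,\alpha)$ as coordinates. The flag determines
$\alpha$ only on $\supp\kappa$; on flat pieces the choice of rulings is part of the
data.

\begin{corollary}\label{cor:manifold}
The set $\mathcal F$ of all data is open in
$C([0,1])\times\{\alpha\in C^1([0,1]):\alpha(0)=0\}$, and is therefore a Banach
manifold.
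\end{corollary}

\begin{proof}
Both $\alpha(1)$ and the minimum over $x$ of the last expression in
\eqref{admissible} are continuous functions of $\alpha\in C^1$.
\end{proof}

The \emph{odd} flags form the submanifold $\mathcal F_o$ on which $\kappa(0)=0$.

\subsection{Velocity and acceleration}
A \emph{path} is a $C^2$ map $t\mapsto(\kappa,\alpha)\in\mathcal F$, together with
the flags \eqref{formula}. Solutions of linear equations depend smoothly on the
coefficients, so $(\edge,\bt,\bn,\bb)$ is a $C^2$ function of $t$ with values in
$C^1$. Dots denote time derivatives at fixed $x$, whereas $\br_t$ and $\br_{tt}$ are
taken at fixed $(u,v)$. Let $\bw(x)$ be the angular velocity of the frame, so that
$\dot\be=\bw\times\be$ for $\be\in\{\bt,\bn,\bb\}$ and $\bw(0)=0$.

\begin{lemma}\label{lem:velocity}
With $x=x(u,v)$ and $\bnu=\alpha\ddot\bt-\ddot\bb$, we have
\begin{gather}
\br_t(u,v)=\int_0^{x}\bw'(s)\times\big(\br(u,v)-\edge(s)\big)\,ds,\qquad
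\bw'=\dot\kappa\,\bD-\kappa\dot\alpha\,\bt,\label{velocity}\\
\br_{tt}=\ddot\edge+v\bnu+\frac{v^2\kappa\dot\alpha^2}{1+v\alpha'}\,\bn.
\label{acceleration}
\end{gather}
\end{lemma}

\begin{proof}
The frame equations say that $\be'=\Omega\times\be$ with $\Omega=\kappa\bD$. Equality
of mixed derivatives and the Jacobi identity give
$\bw'=\dot\Omega-\bw\times\Omega=\dot\kappa\bD-\kappa\dot\alpha\bt$.

Since $\Phi_x=0$ at $x=x(u,v)$, we have
$\br_t=\dot\Phi=\dot\edge(x)+\bw(x)\times(\br-\edge(x))$. For fixed $(u,v)$, the
function $s\mapsto\dot\edge(s)+\bw(s)\times(\br-\edge(s))$ vanishes at $0$. Its
derivative is $\bw'\times(\br-\edge)$, because $\dot\edge'=\bw\times\bt$. This proves
\eqref{velocity}.

Finally $\br_{tt}=\ddot\Phi+\dot\Phi_x\,x_t$. At $x=x(u,v)$, formula \eqref{Phi}
gives $\ddot\Phi=\ddot\edge+v\bnu$ and $\dot\Phi_x=-v\dot\alpha\kappa\bn$, while
$x+v\alpha=u$ gives $x_t=-v\dot\alpha/(1+v\alpha')$.
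\end{proof}

\section{The kinetic energy}

In this section we compute the first variation of the action
$\frac12\int_0^T\!\iint_Q|\br_t|^2\,du\,dv\,dt$. A path in $\mathcal F_o$ is a
\emph{geodesic} if it is critical under $C^2$ variations in $\mathcal F_o$ with fixed
endpoints. From now on we make the standing assumption of~\cite{BMP} that the flags
on the path have no open set of flat points. By \eqref{Phi}, the set where
$\kappa\ne0$ is then dense at each time.

Let $Q_s=\{x(u,v)\ge s\}$ be the part of the square beyond the ruling $L_s$. The
torque about $\edge(s)$ needed to accelerate this part is
\[
\bM(s)=\iint_{Q_s}\big(\br-\edge(s)\big)\times\br_{tt}\,du\,dv.
\]

\begin{proposition}\label{prop:torque}
A path is a geodesic if and only if $\bM(s)$ is a multiple of $\bn(s)$ for all $s$
and $t$.
\end{proposition}

\begin{proof}
The first variation is $-\int_0^T\!\iint_Q\br_{tt}\cdot\delta\br$. Apply
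\eqref{velocity} with the variation parameter in place of time. By Fubini's theorem,
\[
\iint_Q\br_{tt}\cdot\delta\br\,du\,dv
=\int_0^1\big(\delta\kappa\,\bD-\kappa\,\delta\alpha\,\bt\big)\cdot\bM\,ds.
\]
This vanishes if $\bM$ is normal. Conversely, by Corollary~\ref{cor:manifold} we may
take any $\delta\kappa,\delta\alpha\in C_c^\infty((0,T)\times(0,1))$, so a geodesic
satisfies $\bD\cdot\bM=0$ and $\kappa\,\bt\cdot\bM=0$. By density and continuity
$\bt\cdot\bM=0$, and $\bD,\bt$ span $\bn^\perp$.
\end{proof}

\section{The geodesic equation}

In this section we write Proposition~\ref{prop:torque} in components, keeping the
notation of~\cite{BMP}. By \eqref{frenet},
\begin{equation}\label{rule}
(A\bt+B\bn+C\bb)'=(A'-\kappa B)\bt+\big(B'+\kappa(A+\alpha C)\big)\bn
+(C'-\alpha\kappa B)\bb.
\end{equation}
Write $\bw=\chi\bt-\psi\bn+\omega\bb$. By \eqref{velocity} and \eqref{rule}, these
components are the solution, vanishing at $0$, of
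\[
\omega'=\dot\kappa-\kappa\alpha\psi,\qquad \psi'=\kappa\chi+\kappa\alpha\omega,\qquad
\chi'=-\kappa\dot\alpha-\alpha\dot\kappa-\kappa\psi.
\]
The moments $m_k=\int_0^\gamma y^k(1+y\alpha')\,dy$ of a ruling are
\[
m_0=\frac{\gamma(1+\lambda)}{2},\qquad m_1=\frac{\gamma^2(1+2\lambda)}{6},\qquad
m_2=\frac{\gamma^3(1+3\lambda)}{12}.
\]
Given a function $q$, we abbreviate
\[
\nu_1=q-\alpha(\omega^2+\psi^2)-2\omega\chi,\qquad \nu_3=\alpha q+\psi^2+\chi^2.
\]

\begin{theorem}[Geodesic equation for odd upturned flags]\label{thm:geo}
A path in $\mathcal F_o$ is a geodesic if and only if at each time, on $[0,1)$,
\begin{equation}\label{evolution}
\begin{aligned}
\ddot\kappa&=p'+\kappa(\alpha q+\chi^2-\psi^2),\\
\kappa\ddot\alpha&=-2\dot\kappa\dot\alpha+\alpha'p-(\kappa\mu)'
-\kappa(\nu_1+\alpha\nu_3),
\end{aligned}
\end{equation}
for some solution $\sigma,\rho,g,z,\varphi,q\in C^1([0,1])$ of
\begin{alignat}{2}
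\sigma'&=m_0z+m_1\nu_1, &\qquad \sigma(1)&=0,\label{sigma}\\
\rho'&=m_0\varphi+m_1\nu_3, & \rho(1)&=0,\label{rho}\\
g'&=-\rho+m_1(z+\alpha\varphi)+m_2(\nu_1+\alpha\nu_3), & g(1)&=0,\label{g}\\
z'&=\kappa^2\xi-\omega^2-\psi^2, & z(0)&=0,\label{z}\\
\varphi'&=q+\alpha\kappa^2\xi, & \varphi(0)&=0,\label{phi}\\
q'&=2(\chi\dot\kappa-\kappa\psi\omega)+\kappa^2\mu, & q(0)&=0.\label{q}
\end{alignat}
Here
\begin{align*}
\mu&=\frac{36(1+\lambda)g-12\gamma(1+2\lambda)(\sigma+\alpha\rho)
-\gamma^4(5+\lambda)\dot\alpha^2}{\gamma^3(\lambda^2+4\lambda+1)},\\
\xi&=\frac{-12(1+2\lambda)g+6\gamma(1+3\lambda)(\sigma+\alpha\rho)
+\gamma^4\dot\alpha^2}{\gamma^2(\lambda^2+4\lambda+1)},
\end{align*}
the functions $\kappa\xi$, $\kappa\mu$ and
$p=(\kappa\xi)'+\kappa(z+\alpha\varphi)$ are $C^1$ on $[0,1)$, and $p(0)=0$.
\end{theorem}

\begin{remark}\label{rem:compare}
Substituting for $p$ and for
$\nu_1+\alpha\nu_3=(1+\alpha^2)q+\alpha(\chi^2-\omega^2)-2\omega\chi$ gives the
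equations of \cite[Theorem~29]{BMP}, with two misprints corrected. In the equation
for $\ddot\alpha$ the term $(\kappa\mu)'$ must be divided by $\kappa$, and the last
term of $\xi$ contains $(\dot\alpha)^2$. Both corrections agree with the computation
in~\cite{BMP}. The condition $p(0)=0$ is not listed there. It expresses the clamping
at the pole, and we use it for the converse.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:geo}}
We first collect the equations that hold along every path.

\begin{lemma}\label{lem:kinematics}
Define $z,X,\varphi,p,q,Y$ by
\[
\ddot\edge=z\bt+X\bn+\varphi\bb,\qquad p=\ddot\bt\cdot\bn,\qquad
q=\ddot\bt\cdot\bb,\qquad Y=\bnu\cdot\bn.
\]
Then $\bnu=\nu_1\bt+Y\bn+\nu_3\bb$, and these six functions are the unique solution,
vanishing at $0$, of the linear system
\begin{equation}\label{kinematics}
\begin{aligned}
z'&=\kappa X-\omega^2-\psi^2, &\qquad
p'&=\ddot\kappa-\kappa(\alpha q+\chi^2-\psi^2),\\
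X'&=p-\kappa(z+\alpha\varphi), &
q'&=2(\chi\dot\kappa-\kappa\psi\omega)+\kappa Y,\\
\varphi'&=q+\alpha\kappa X, &
Y'&=\alpha'p-\kappa\ddot\alpha-2\dot\kappa\dot\alpha-\kappa(\nu_1+\alpha\nu_3).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
We have $\dot\bt=\omega\bn+\psi\bb$, $\dot\bn=-\omega\bt+\chi\bb$ and
$\dot\bb=-\psi\bt-\chi\bn$. Differentiating the orthonormality relations twice in
time gives
\begin{gather*}
\ddot\bt\cdot\bt=-\omega^2-\psi^2,\qquad \ddot\bn\cdot\bn=-\omega^2-\chi^2,\qquad
\ddot\bb\cdot\bb=-\psi^2-\chi^2,\\
\ddot\bb\cdot\bt=2\omega\chi-q,\qquad \ddot\bn\cdot\bb=Y-\alpha p-2\omega\psi,
\end{gather*}
and the formula for $\bnu$ follows. Differentiating $\edge'=\bt$, $\bt'=\kappa\bn$
and $\bb'=\alpha\bt'$ twice in time gives
\[
\ddot\edge'=\ddot\bt,\qquad
\ddot\bt'=\ddot\kappa\bn+2\dot\kappa\dot\bn+\kappa\ddot\bn,\qquad
\bnu'=\alpha'\ddot\bt-\kappa\ddot\alpha\bn-2\dot\alpha(\dot\kappa\bn+\kappa\dot\bn).
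\]
By \eqref{rule}, the first identity is the left column of \eqref{kinematics}. The
right column consists of the $\bn$ and $\bb$ components of the second identity and
the $\bn$ component of the third. All six functions vanish at $0$, where the edge and
its frame are fixed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geo}]
Let $z,X,\varphi,p,q,Y$ be as in Lemma~\ref{lem:kinematics}. In the coordinates
$(u,v)=(x+y\alpha(x),y)$ the area element is $(1+y\alpha')\,dx\,dy$. Put
\[
\bK(x)=-\iint_{Q_x}\br_{tt}\,du\,dv,\qquad
\bJ(x)=\int_0^{\gamma(x)}y\,\br_{tt}\,(1+y\alpha')\,dy.
\]
Then $\bK(1)=\bM(1)=0$. From \eqref{acceleration} and $\br=\edge-y\bD$ we get
\begin{equation}\label{balance}
\begin{gathered}
\bK'=m_0\ddot\edge+m_1\bnu+\tfrac13\gamma^3\kappa\dot\alpha^2\bn,\qquad
\bJ=m_1\ddot\edge+m_2\bnu+\tfrac14\gamma^4\kappa\dot\alpha^2\bn,\\
\bM'=\bt\times\bK+\bD\times\bJ.
\end{gathered}
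\end{equation}
In the basis $\bb,\ \bt+\alpha\bb,\ \bn$ the last equation reads
\[
\bM'=(\bK\cdot\bn)\,\bb-(\bJ\cdot\bn)(\bt+\alpha\bb)
+\big(\bJ\cdot(\bt+\alpha\bb)-\bK\cdot\bb\big)\bn,
\]
whereas $(g\bn)'=-\kappa g(\bt+\alpha\bb)+g'\bn$. By Proposition~\ref{prop:torque},
the path is a geodesic exactly when $\bM=g\bn$ for some $g$. Equivalently, there are
$C^1$ functions $\sigma,\rho,g$ vanishing at $1$ such that
\[
\bK'=(\sigma\bt+\rho\bb)',\qquad \bJ\cdot\bn=\kappa g,\qquad
g'=-\rho+\bJ\cdot(\bt+\alpha\bb).
\]
By \eqref{rule} and \eqref{balance}, these five scalar equations are
\eqref{sigma}--\eqref{g} together with
\[
m_0X+m_1Y=\kappa\big(\sigma+\alpha\rho-\tfrac13\gamma^3\dot\alpha^2\big),\qquad
m_1X+m_2Y=\kappa\big(g-\tfrac14\gamma^4\dot\alpha^2\big).
\]
This pair is trivial at $x=1$. On $[0,1)$ its determinant
$m_0m_2-m_1^2=\gamma^4(\lambda^2+4\lambda+1)/72$ is positive, and Cramer's rule turns
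it into
\begin{equation}\label{XY}
X=\kappa\xi,\qquad Y=\kappa\mu.
\end{equation}
Thus geodesics are characterized by \eqref{sigma}--\eqref{g} and \eqref{XY}.

For a geodesic, inserting \eqref{XY} into \eqref{kinematics} gives
\eqref{z}--\eqref{q}, the formula for $p$, and \eqref{evolution}.

Conversely, suppose we are given functions as in the theorem. Then
$(z,\kappa\xi,\varphi,p,q,\kappa\mu)$ solves \eqref{kinematics} on $[0,1)$, and it
vanishes at $0$ because $\kappa(0)=p(0)=0$. By uniqueness it is the solution of
Lemma~\ref{lem:kinematics}. Hence \eqref{sigma}--\eqref{g} and \eqref{XY} hold, and
the path is a geodesic.
\end{proof}

\begin{remark}[Balanced flags]
For the balanced flags of~\cite{BMP}, where $\alpha(0)=\alpha(1)=0$ and
$\alpha'>-1$, put $\gamma\equiv1$. Then $x\mapsto x+v\alpha(x)$ is a diffeomorphism
of $[0,1]$ for each $v$, which gives Lemma~\ref{lem:rulings}. The proofs of
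Theorem~\ref{thm:main}(a),(b) and of Theorem~\ref{thm:geo} carry over, the
determinant above now being positive on all of $[0,1]$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Arn} V.~I. Arnold.
Sur la g\'eom\'etrie diff\'erentielle des groupes de Lie de dimension infinie et ses
applications \`a l'hydrodynamique des fluides parfaits.
\emph{Ann. Inst. Fourier}, 16:319--361, 1966.

\bibitem{BMP} M.~Bauer, J.~M\o ller-Andersen, and S.~C. Preston.
Isometric immersions and the waving of flags.
arXiv:1905.06378 (revised version).

\bibitem{CFF} Y.-C. Chen, R.~Fosdick, and E.~Fried.
Representation of a smooth isometric deformation of a planar material region into a
curved surface.
\emph{J. Elasticity}, 130:145--195, 2018.

\bibitem{DA} M.~A. Dias and B.~Audoly.
``Wunderlich, meet Kirchhoff'': A general and unified description of elastic ribbons
and thin rods.
\emph{J. Elasticity}, 119:49--66, 2015. arXiv:1403.2094.

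\bibitem{HN} P.~Hartman and L.~Nirenberg.
On spherical image maps whose Jacobians do not change sign.
\emph{Amer. J. Math.}, 81:901--920, 1959.

\bibitem{Mas} W.~S. Massey.
Surfaces of Gaussian curvature zero in Euclidean 3-space.
\emph{T\^ohoku Math. J.}, 14:73--79, 1962.

\bibitem{SF} B.~Seguin and E.~Fried.
Construction of an isometric immersion of a bounded, planar region from a framed
curve.
arXiv:2508.11840, 2025.

\bibitem{SH} E.~L. Starostin and G.~H.~M. van der Heijden.
The shape of a M\"obius strip.
\emph{Nature Materials}, 6:563--567, 2007.

\bibitem{Str} D.~J. Struik.
\emph{Lectures on Classical Differential Geometry}.
Addison-Wesley, second edition, 1961.

\bibitem{Ush} V.~Ushakov.
The explicit general solution of trivial Monge--Amp\`ere equation.
\emph{Comment. Math. Helv.}, 75:125--133, 2000.

\bibitem{WMDF} Z.~Wen, S.~Mao, H.~Duan, and F.~Feng.
An exact dimension-reduced dynamic theory for developable surfaces and curve-fold
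origami.
arXiv:2512.19712, 2025.

\end{thebibliography}
\end{document}
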